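\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\renewcommand{\hat}{\widehat}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\renewcommand{\algorithmicensure}{\textbf{Output:}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\SRF}{\mathrm{SRF}}
\newcommand{\err}{\operatorname{err}}
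\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Super-resolution of typical clumps and the limit of MUSIC\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how accurately clumps of $\lambda$ closely spaced point sources in $d$ dimensions can be located from noisy low-frequency Fourier coefficients. In the worst case, noise is amplified by the power $2\lambda-1$ of the super-resolution factor. We find the exact exponent for almost every clump. It grows like $((d+1)\,d!\,\lambda)^{1/d}$ for real amplitudes and like $((1+d/2)\,d!\,\lambda)^{1/d}$ for complex ones, and the constants do not depend on the number of clumps. We also find the exact exponents of MUSIC and of its forward-backward variant. In one dimension, forward-backward MUSIC is optimal for complex amplitudes, with exponent $\lceil 3\lambda/2\rceil-1$. In every higher dimension, both algorithms miss the optimum by a power of the super-resolution factor that is unbounded in $\lambda$.
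\end{abstract}

\section{Introduction}

A collection of $S$ point sources in $d$ dimensions is described by a measure $\mu=\sum_{j=1}^S x_j\delta_{\omega_j}$. The locations $\Omega=\{\omega_j\}$ lie in $\T^d=\R^d/\Z^d$, and the nonzero amplitudes $x_j$ lie in a known field $\F\in\{\R,\C\}$. The data are
\[
y_k=\hat\mu(k)+\eta_k,\qquad
\hat\mu(k)=\sum_{j=1}^S x_je^{-2\pi ik\cdot\omega_j},\qquad
k\in I_M:=\{-M,\dots,M\}^d,
\]
where the noise satisfies
\[
\|\eta\|_M:=\Big(\frac1{|I_M|}\sum_{k\in I_M}|\eta_k|^2\Big)^{1/2}\le\epsilon .
\]

The task is to estimate $\Omega$. It is delicate when the minimum separation $\Delta$ of $\Omega$ is far below $1/M$, that is, when the \emph{super-resolution factor} $\SRF=1/(M\Delta)$ is large. Li and Liao \cite{LL19,LL21} studied supports that split into well-separated clumps of at most $\lambda$ points. For $d=1$ they showed that the smallest singular value of the Fourier matrix scales like $\sqrt M\,\SRF^{-\lambda+1}$. They also asked for which supports and noise levels the MUSIC algorithm \cite{Schmidt} succeeds.

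Related work falls into three groups. (a) The \emph{worst case} is understood. After the on-grid results of \cite{Donoho,DN}, it was shown in \cite{BGY} that for $d=1$ the min-max location error, in units of $\Delta$, is of order $\epsilon\,\SRF^{2\lambda-1}$. The same exponent governs the worst-case resolution limit in higher dimensions \cite{LZ}. (b) The \emph{individual clump} matters. For $d\ge2$, the singular values of the Fourier matrix depend on the shape of the clump \cite{Li25,DB25,DB26}, and min-max bounds are derived from them in \cite{DB26}. Multivariate Hermite interpolation enters the analysis of total variation methods for positive sources \cite{PP}. Two-point resolution and the Fisher information of close sources are studied in \cite{HLW,WLJC}. (c) Among \emph{subspace methods}, MUSIC is optimal for well-separated sources \cite{FLL,FL}, and there are stability bounds for ESPRIT \cite{LLF,HL}. For multidimensional MUSIC below the standard resolution, shape-dependent power laws were observed numerically in \cite{Liao15}.

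The examples that force the exponent $2\lambda-1$ have collinear sources with aligned phases. This paper asks what the limit is for a \emph{typical} clump, and whether MUSIC reaches it. Let
\[
N_n=\binom{n+d}{d}
\]
be the dimension of the space $\Pi_n$ of polynomials of degree at most $n$ on $\R^d$. Informally, for almost every shape and almost every choice of amplitudes,
\[
\frac{\text{location error}}{\Delta}\ \asymp\ \epsilon\cdot\SRF^{\,e},
\]
where, apart from a few listed exceptions,
\[
e=\begin{cases}
\min\{n: N_n\ge(d+1)\lambda\} & \text{best possible, }\F=\R,\\
\min\{n: 2N_n\ge(d+2)\lambda\} & \text{best possible, }\F=\C,\\
\min\{n: N_n\ge\lambda\}+\min\{n:N_n\ge\lambda+d\} & \text{MUSIC},\\
\min\{n: 2N_n\ge\lambda\}+\min\{n:N_n\ge\lambda+d\} & \text{forward-backward MUSIC, }\F=\C.
\end{cases}
\]
For $100$ complex sources in the plane, the worst-case exponent is $199$, that of MUSIC is $26$, and the best possible is $19$. The upper bounds are global, so no initial guess is assumed, and each has a matching lower bound.

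The first two lines compare the number of moments with the number of unknowns. Such counts are classical in array processing, where the ratio $3/2$ appears in \cite{WZ,PK}, and we claim no priority for the value of the best exponent when $d=1$. The principle that the lowest informative moments govern generic signals is familiar from orbit recovery \cite{BBKNPW}. That the counts are attained is due to \cite{AH,BBC}, and the degrees found for MUSIC parallel the catalecticant bound for tensor decomposition \cite{IK}. Our contribution is to turn this algebra into sharp stability estimates for any number of clumps, and to analyze the whole MUSIC landscape.

\section{Min-max error for generic clumps}

A clump of $\ell$ sources is described by a parameter $\theta=(z,x)\in\Theta_\ell:=(\R^d)^\ell\times\F^\ell$, which records its shape and its amplitudes. Let $\calP_\ell\subset\Theta_\ell$ be the set on which the $z_j$ are distinct, $|z_j|<1$ and $x_j\neq0$. In Lemma \ref{lem:generic} we construct an open semialgebraic set $\calG_\ell\subset\calP_\ell$ of \emph{generic} parameters, whose complement in $\calP_\ell$ has measure zero. A clump drawn from any absolutely continuous distribution on $\calP_\ell$ is therefore generic almost surely.

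Fix $\lambda$ and a compact subset $K$ of the disjoint union $\calG_1\cup\dots\cup\calG_\lambda$. Let $\beta=\beta(\lambda,d)$ be the constant of Lemma \ref{lem:local} with $q=2\lambda$.

\begin{assumption}[Generic separated clumps]\label{ass}
The integer $M\ge8\beta$ is even, $0<\alpha\le1/2$, and
\[
\mu=\sum_{a=1}^A\sum_{j=1}^{\lambda_a}x_{a,j}\,\delta_{\omega_{a,j}},\qquad
\omega_{a,j}=\zeta_a+\frac{\alpha}{M}z_{a,j},
\]
where the following hold.
\begin{enumerate}
\item Each parameter $\theta_a=(z_a,x_a)$ lies in $K$, and $\max_a\lambda_a=\lambda$.
\item Any two centers $\zeta_a$ are at distance at least $4\beta/M$.
\end{enumerate}
\end{assumption}

If $\lambda\ge2$, then $\SRF\asymp1/\alpha$. The required distance between clumps depends on neither $\alpha$ nor $S$. Positive constants $c,C$, and those implied by $\asymp$ and $O(\cdot)$, depend only on $d$, $\lambda$ and $K$. For a set $\hat\Omega$ of $S$ points we measure the error relative to the size of a clump:
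\[
\err(\Omega,\hat\Omega)=\frac M\alpha\,\min_{\text{bijections }\pi:\Omega\to\hat\Omega}\ \max_{\omega\in\Omega}|\omega-\pi(\omega)|.
\]

We now define the exponents.
\begin{itemize}
\item For $\F=\R$, let $m(\ell)$ be the least $n$ with $N_n\ge(d+1)\ell$, subject to $n\ge3$ when $\ell\ge2$. Increase it by one if $(d,\ell)$ is $(2,5)$, $(4,7)$ or $(4,14)$.
\item For $\F=\C$, let $m(\ell)$ be the least $n$ with $2N_n\ge(d+2)\ell$. Increase it by one if $(d,\ell)=(2,5)$.
\end{itemize}
In both cases put $m_*(\ell)=\min\{m(\ell)+1,\,m(\ell+1)\}$. The functions $m$ and $m_*$ are nondecreasing.

\begin{theorem}\label{thm:upper}
Let $\mu$ satisfy Assumption \ref{ass} and let $\|\eta\|_M\le\epsilon\le c\,\alpha^{m_*(\lambda)}$. Let $\nu$ be any measure with amplitudes in $\F$ that has at most $S$ atoms, has at most $\lambda$ atoms in each closed ball of radius $\beta/M$, and satisfies $\|\hat\nu-y\|_M\le\epsilon$. Then $\nu$ has exactly $S$ atoms, and its locations and amplitudes can be labeled so that
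\[
\frac M\alpha\,|\hat\omega_{a,j}-\omega_{a,j}|+|\hat x_{a,j}-x_{a,j}|\le C\epsilon\,\alpha^{-m(\lambda_a)}\qquad\text{for all }a,j .
\]
\end{theorem}

Since $\mu$ itself qualifies, returning any such $\nu$ is an estimator. Nothing is assumed about the size of the amplitudes of $\nu$, its minimum separation, or its genericity. The next theorem shows that the exponent cannot be lowered at any generic point.

\begin{theorem}\label{thm:lower}
Let $\mu$ satisfy Assumption \ref{ass}, let $m=m(\lambda)$ and let $\epsilon\le c\,\alpha^m$. One can replace the parameter $\theta_a$ of a largest clump by some $\theta'\in\calG_\lambda$ with $|\theta'-\theta_a|\le C\epsilon\alpha^{-m}$, so that the resulting measure $\mu'$, with support $\Omega'$, satisfies
\[
\|\hat\mu-\hat\mu'\|_M\le\epsilon
\qquad\text{and}\qquad
\err(\Omega,\Omega')\ge c\,\epsilon\,\alpha^{-m}.
\]
\end{theorem}

The data $y=\hat\mu$ are admissible for both measures, so every estimator makes half of this error on one of them. Hence the local min-max error is of order $\epsilon\,\SRF^{m(\lambda)}$. When $m_*(\lambda)=m(\lambda)$, the two theorems also place the noise threshold for resolution at $\epsilon\asymp\SRF^{-m(\lambda)}$. For $d\ge2$ this covers all but $O(\Lambda^{1/d})$ values of $\lambda\le\Lambda$. For the other values the exponent of the threshold is determined to within one.

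The estimator of Theorem \ref{thm:upper} solves a nonconvex fitting problem, and we do not claim that it is efficient. We turn next to what spectral algorithms achieve.

\section{MUSIC and its exact exponent}

Put $L=M/2$. Define the unit steering vector, the Fourier matrix and the Hankel matrix by
\[
\phi(\omega)=|I_L|^{-1/2}\big(e^{-2\pi ik\cdot\omega}\big)_{k\in I_L},\qquad
\Phi=[\phi(\omega_1)\ \cdots\ \phi(\omega_S)],\qquad
\calH(y)=|I_L|^{-1}(y_{k+l})_{k,l\in I_L}.
\]
Then $\calH(\hat\mu)=\Phi\diag(x)\Phi^T$. The reflected data $y^\flat_k=\overline{y_{-k}}$ are noisy Fourier coefficients of $\overline\mu$, which has the same support. Forward-backward MUSIC (FB-MUSIC), in the spirit of \cite{PK}, uses both. We consider it for $\F=\C$, and plain MUSIC for either field.

\begin{algorithm}[h]
\caption{MUSIC and FB-MUSIC}
\begin{algorithmic}[1]
\REQUIRE Data $y$ and number of sources $S$.
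\STATE Set $Y=\calH(y)$ for MUSIC, or $Y=[\calH(y)\ \ \calH(y^\flat)]$ for FB-MUSIC.
\STATE Let $\hat Q$ project orthogonally onto the complement of the $S$ leading left singular vectors of $Y$.
\STATE Form the noise-space correlation function $\hat\calR(\omega)=\|\hat Q\phi(\omega)\|_2$.
\ENSURE The set $\hat\Omega$ of the $S$ local minimizers of $\hat\calR$ with the smallest values.
\end{algorithmic}
\end{algorithm}

For a clump of $\ell$ points, let
\[
r=\min\{n:N_n\ge\ell\},\qquad \kappa=N_r-\ell,\qquad
r_1=\begin{cases}r&\kappa\ge d,\\ r+1&\kappa<d,\end{cases}\qquad
r_2=\begin{cases}r&\kappa> d,\\ r+1&\kappa\le d.\end{cases}
\]
Thus $r_1=\min\{n:N_n\ge\ell+d\}$, and $r_2=r_1$ unless $\kappa=d$. Let $s=r$ for MUSIC and $s=\min\{n:2N_n\ge\ell\}$ for FB-MUSIC. The degrees $r,r_1,r_2,s$ are nondecreasing in $\ell$.

\begin{theorem}\label{thm:music}
Let $\mu$ satisfy Assumption \ref{ass}, and evaluate $s,r_1,r_2$ at $\ell=\lambda$. If $\epsilon\le c\,\alpha^{s+r_2}$, then the output of either algorithm is well defined whenever $\|\eta\|_M\le\epsilon$, and
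\[
\sup_{\|\eta\|_M\le\epsilon}\err(\Omega,\hat\Omega)\ \asymp\ \epsilon\,\alpha^{-(s+r_1)}.
\]
\end{theorem}

\begin{table}[h]
\centering
\caption{Exponent of $\SRF$ in the relative location error for $d=2$}
\label{tab}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|ccccccccc|}
\hline
Clump size $\lambda$ & 2&3&4&5&6&7&10&20&100\\ \hline
Worst-case clump & 3&5&7&9&11&13&19&39&199\\ \hline
Generic clump, MUSIC & 3&3&4&5&5&6&7&11&26\\
Generic clump, best possible, $\F=\R$ & 3&3&4&5&5&5&7&10&23\\ \hline
Generic clump, FB-MUSIC, $\F=\C$ & 2&3&3&4&4&5&6&9&22\\
Generic clump, best possible, $\F=\C$ & 2&2&3&4&4&4&5&8&19\\ \hline
\end{tabular}
\end{table}

Table \ref{tab} compares the exponents in the plane. For real amplitudes, MUSIC is optimal for up to six sources per clump and first loses at seven. For large $\lambda$, the four generic exponents equal $(d!\,\lambda)^{1/d}$ times
\[
2,\qquad (d+1)^{1/d},\qquad 1+2^{-1/d},\qquad (1+d/2)^{1/d},
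\]
in the order of the table, up to an error bounded in terms of $d$. For $d\ge2$ the first factor exceeds the second and the third exceeds the fourth. Both algorithms therefore lose an unbounded power of $\SRF$.

The loss also affects the tolerable noise. Suppose $\kappa\ne d$ and $m_*<s+r_1$. In the range $\alpha^{s+r_1}\ll\epsilon\ll\alpha^{m_*}$, the relative error in Theorem \ref{thm:upper} tends to zero. The supremum in Theorem \ref{thm:music} is nondecreasing in $\epsilon$, so it stays bounded away from zero.

In one dimension the picture is different. For $\theta\in\calP_\ell$, define linear maps from complex polynomials of degree at most $n$ to $\C^\ell$ by
\begin{equation}\label{eq:T}
T_nP=\big(x_jP(z_j)\big)_j\quad\text{(MUSIC)},\qquad
T_n(P,\tilde P)=\big(x_jP(z_j)+\overline{x_j}\tilde P(z_j)\big)_j\quad\text{(FB-MUSIC)}.
\end{equation}

\begin{theorem}\label{thm:1d}
Let $d=1$ and $\F=\C$.
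\begin{enumerate}
\item Under Assumption \ref{ass}, let $m=\lceil3\lambda/2\rceil-1$. For all $\epsilon\le c\,\alpha^m$, FB-MUSIC has error at most $C\epsilon\alpha^{-m}$, which matches Theorem \ref{thm:lower}.
\item Let $\theta\in\calP_\lambda$ be arbitrary, generic or not, and take $K=\{\theta\}$ in Assumption \ref{ass}. Put $e=\lambda+n$, where $n$ is the least degree for which the second map in \eqref{eq:T} is onto. For $\epsilon\le c\,\alpha^e$, FB-MUSIC has error at most $C\epsilon\alpha^{-e}$. For $\epsilon\le c\,\alpha^{2e}$, the conclusion of Theorem \ref{thm:lower} holds with exponent $e$ and some $\theta'\in\calP_\lambda$.
\end{enumerate}
\end{theorem}

Thus FB-MUSIC adapts to the phases of the sources, while plain MUSIC has exponent $2\lambda-1$ for generic phases.

The proofs of the upper bounds use the noise only through the inequality $\|\calH(\eta)\|_2\le C\epsilon$. For $d=1$ and $\eta\sim\mathcal N(0,\sigma^2I)$, we have $\|\calH(\eta)\|_2\le C\sigma\sqrt{(\log M)/M}$ with probability at least $1-1/M$ \cite[Lemma 2]{LL19}. FB-MUSIC therefore resolves generic clumps as soon as
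\[
\sigma\le c\,\sqrt{\frac M{\log M}}\ \SRF^{-(\lceil3\lambda/2\rceil-1)} .
\]
The corresponding law in \cite{LL19} has exponent $2\lambda-2$, and it controls the correlation function rather than the locations.

\section{Proofs}

\subsection{Localization}

Let $\calT_L$ be the space of trigonometric polynomials with frequencies in $I_L$, with norm $\|f\|=|I_L|^{1/2}\|f\|_{L^2(\T^d)}$. The map $v\mapsto f_v$, where $f_v(\omega)=\phi(\omega)^Tv$, is an isometry from $\C^{I_L}$ onto $\calT_L$, and $|f(\omega)|\le\|f\|$. For an algebraic polynomial $P$, let $\|P\|$ be the Euclidean norm of its coefficients.

\begin{lemma}\label{lem:local}
Given $d$ and $q\ge1$, there is $\beta\ge2$ with the following property. Let $M\ge8\beta$ be even, let $\zeta\in\T^d$, and let $X\subset\T^d$ have at most $q$ points in each closed ball of radius $\beta/M$. Then there is $\rho\in[2,\beta]$ such that, for every complex polynomial $P$ of degree at most $n$, some $f_P\in\calT_L$ satisfies
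\[
f_P(\omega)=\begin{cases}P(M(\omega-\zeta))&\omega\in X,\ |\omega-\zeta|\le\rho/M,\\ 0&\omega\in X,\ |\omega-\zeta|>\rho/M,\end{cases}
\]
and, on all of $\T^d$,
\[
|f_P(\omega)|\le C_{d,q,n}\|P\|\prod_{l=1}^d(1+M|\omega_l-\zeta_l|)^{-2}.
\]
\end{lemma}

\begin{proof}
For an integer $D\ge1$, let
\[
F_D(\omega)=\prod_{l=1}^d\Big(\frac{\sin\pi D\omega_l}{D\sin\pi\omega_l}\Big)^2\le\prod_{l=1}^d\min\{1,(2D|\omega_l|)^{-2}\}.
\]
Let $W\ni\zeta$ be a set whose points are at least $b/D$ apart, where $b\ge8$. Summing over cubes of side $b/(2\sqrt dD)$, each of which contains at most one point of $W$, gives
\[
\sum_{w\in W}F_D(\omega-w)\le C_d\quad(\omega\in\T^d),\qquad
\sum_{w\in W\setminus\{w'\}}F_D(w'-w)\le C_db^{-2}\quad(w'\in W).
\]
For large $b$, the matrix $(F_D(w-w'))$ thus has an inverse of $\ell^\infty$ norm at most $2$. Hence some combination $g_W$ of the functions $F_D(\cdot-w)$ equals $1$ at $\zeta$, vanishes on $W\setminus\{\zeta\}$, and is bounded by $2C_d$. By Bernstein's inequality we may fix $b=b(d)$ so large that $|g_W|$ and $F_D(\cdot-\zeta)$ are at least $1/2$ on the cube $V=\{|\omega-\zeta|_\infty\le1/(bD)\}$.

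Put $\rho_i=4q(2b^2)^i$ and $\beta=\rho_{q+1}$. One of the annuli $\rho_i<M|\omega-\zeta|\le\rho_{i+1}$, $0\le i\le q$, contains no point of $X$. For this $i$, let $\rho=\rho_i$ and $D=\lfloor M/(b\rho)\rfloor\ge M/(2b\rho)$. The points of $X$ within distance $\rho/M$ of $\zeta$ lie in $V$, and we call them inner. The other points are farther than $\rho_{i+1}/M\ge b/D$ from $\zeta$.

Greedy coloring splits the other points into $q$ classes, within each of which all distances exceed $\beta/M\ge b/D$. Adjoin $\zeta$ to each class to obtain sets $W_1,\dots,W_q$, and put
\[
g=F_D(\cdot-\zeta)\,g_{W_1}\cdots g_{W_q}.
\]
This function vanishes at all points of $X$ that are not inner, and $|g|\ge2^{-q-1}$ on $V$.

On $V$ use the coordinates $t_l=\sin2\pi D(\omega_l-\zeta_l)$. Since $M/D\le2b\beta$, Bernstein's inequality shows that $P(M(\omega-\zeta))/g(\omega)$ has $t$-derivatives of order at most $dq$ bounded by $C_{d,q,n}\|P\|$. Interpolate this function on the product grid formed by the coordinates of the inner points. The interpolant $p(t)$ has degree less than $q$ in each variable. Its Newton coefficients are averages of derivatives, so $\|p\|\le C_{d,q,n}\|P\|$ however close the points are.

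Set $f_P=g\cdot p(t)$, or $f_P=0$ if there is no inner point. Its degree in each variable is at most $2qD\le M/2$. Its decay comes from the factor $F_D(\cdot-\zeta)$.
\end{proof}

The decay estimate gives $\|f_P\|\le C\|P\|$. Now apply the lemma at each center $\zeta_a$, with polynomials $P_a$, and call the results $f_a$. The decay factors have a bounded sum over $a$, and each has integral $O(M^{-d})$. The Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:sum}
\Big\|\sum_af_a\Big\|^2\le C\sum_a\|P_a\|^2 .
\end{equation}

\subsection{Generic parameters}

Define the moment map on $\Theta_\ell$ by
\[
\calM_n(\theta)=\Big(\sum_jx_jz_j^\gamma\Big)_{|\gamma|\le n}.
\]
We regard it as a real polynomial map. For $\F=\R$, its complexification parametrizes a dense subset of the cone over the $\ell$-th secant variety of the degree $n$ Veronese embedding of $\PP^d$. For $\F=\C$, split $x$ into real and imaginary parts. The same then holds for $\PP^d\times\PP^1$ embedded in bidegree $(n,1)$.

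A variety $X\subset\PP^N$ is \emph{$\ell$-defective} if its $\ell$-th secant variety has dimension less than $\min\{N,\ell(\dim X+1)-1\}$. We use the following published results over $\C$.
\begin{itemize}
\item[(A)] \cite{AH} The degree $n$ Veronese embedding of $\PP^d$ is $\ell$-defective exactly when $n=2$ and $2\le\ell\le d$, or $(d,n,\ell)$ is one of $(2,4,5)$, $(3,4,9)$, $(4,3,7)$, $(4,4,14)$.
\item[(B)] \cite{BBC} The embedding of $\PP^d\times\PP^1$ in bidegree $(n,1)$ is $\ell$-defective exactly when $(d,n,\ell)=(2,3,5)$.
\item[(C)] \cite{MM} Let $X\subset\PP^N$ be irreducible and nondegenerate, with generically finite Gauss map. Suppose that $(\ell+1)\dim X+\ell\le N$ and that $X$ is not $(\ell+1)$-defective. Then a general point of the $\ell$-th secant variety lies in the span of a unique set of $\ell$ points of $X$. The hypothesis on the Gauss map holds for every smooth $X$ that is not a linear space \cite{Zak}.
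\item[(D)] \cite{CC} If $X\subset\PP^N$ is irreducible and nondegenerate and $\ell\le N-\dim X$, then the span of $\ell$ general points of $X$ meets $X$ only in those points.
\end{itemize}
By (A) and (B), $m(\ell)$ is the least $n$ for which the differential $D\calM_n$ is injective at some point. It is then injective outside a proper algebraic set.

\begin{lemma}\label{lem:generic}
There is an open semialgebraic set $\calG_\ell\subset\calP_\ell$, whose complement in $\calP_\ell$ has measure zero, such that each $\theta\in\calG_\ell$ has the following properties. All degrees are evaluated at $\ell$.
\begin{itemize}
\item[(G1)] $D\calM_m(\theta)$ is injective. Near $\theta$, the map $D\calM_{m-1}$ has constant rank and is not injective.
\item[(G2)] If $\theta_i\in\Theta_\ell$ and $\calM_{m_*}(\theta_i)\to\calM_{m_*}(\theta)$, then $\theta_i\to\theta$ after relabeling.
\item[(G3)] Evaluation at $z_1,\dots,z_\ell$ is injective on $\Pi_{r-1}$ and maps $\Pi_r$ onto $\R^\ell$. If $p_1,\dots,p_\kappa$ is a basis of its kernel in $\Pi_r$, then the gradients of the $p_i$ at each $z_j$ span a space of dimension $\min\{\kappa,d\}$. If $\kappa>d$, the degree $r$ homogenizations of the $p_i$ have no common zero in $\PP^d$ other than the $z_j$.
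\item[(G4)] $T_s$ is onto, and $T_{s-1}$ is injective even after any one of its $\ell$ coordinates is deleted.
\end{itemize}
\end{lemma}

\begin{proof}
Each property is semialgebraic. It suffices to show that each fails only on a set of dimension less than $\dim\Theta_\ell$, and then to take the interior of the set where all hold. For (G1) this follows from the description of $m$ above.

Consider (G3) and (G4). A nonzero space of polynomials loses one dimension when its elements are required to vanish at a general point. The same is true for pairs under the condition $xP(z)+\overline x\tilde P(z)=0$ with general $(z,x)\in\R^d\times\C$. This proves (G4) and the first claim of (G3). For the gradients, suppose $r\ge1$, since otherwise $\kappa=0$. First impose vanishing of the value and gradient at $z_j$, which gives $d+1$ independent conditions on $\Pi_r$. Then impose the other $\ell-1$ points. The remaining dimension is $\max\{\kappa-d,0\}$, as required. The last claim of (G3) is (D) for the Veronese variety.

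For (G2), write $\calM=\calM_{m_*}$ and $p=\dim\Theta_\ell$. Let $U$ be the set where $D\calM_m$ is injective. On $U$ the nodes are distinct, the amplitudes are nonzero, and the evaluations at the nodes are independent on $\Pi_m$.

Let $J$ be the set of finite limits of $\calM(\theta_i)$ with $|\theta_i|\to\infty$. It is contained in a projection of the frontier of the $p$-dimensional semialgebraic set $\{(\theta/(1+|\theta|),\calM(\theta))\}$. Hence $\dim J<p$ \cite[Section 2.8]{BCR}. Also $\dim\calM(\Theta_\ell\setminus U)<p$. Since $\calM$ is an immersion on $U$, the preimages in $U$ of these two sets have dimension less than $p$. For $\theta\in U$ outside these preimages, any sequence as in (G2) is bounded, and its limit points $\theta'$ lie in $U$ and satisfy $\calM(\theta')=\calM(\theta)$. It remains to show that $\theta'$ is a relabeling of $\theta$, except for $\theta$ in a set of dimension less than $p$.

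If $m_*=m$, then $m(\ell+1)=m\ge2$, so the hypotheses of (C) hold in degree $m$. The claim follows because real parameters are Zariski dense.

If $m_*=m+1$, we compare tangent spaces, as in \cite{CC}. Suppose the claim fails on a set of dimension $p$. By semialgebraic choice, there is a smooth map $\theta\mapsto\theta'\in U$ on an open subset of $U$ such that $\calM(\theta')=\calM(\theta)$ and $\theta'$ is not a relabeling of $\theta$. Differentiating shows that $D\calM(\theta)$ and $D\calM(\theta')$, both of rank $p$, have the same range. The two node sets differ, since otherwise the amplitudes would agree as well. Let $z'$ be a node of $\theta'$ that is not a node of $\theta$. Equality of the ranges gives $\xi_j\in\F$ and $v_j\in\R^d$ with
\[
P(z')=\sum_j\big(\xi_jP(z_j)+x_j\,v_j\cdot\nabla P(z_j)\big)\qquad\text{for all }P\in\Pi_{m+1}.
\]
Choose a real affine function $g$ that vanishes at $z'$ and at no $z_j$. Substituting $gP$ with $P\in\Pi_m$ gives
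\[
0=\sum_j\Big(\big(\xi_jg(z_j)+x_j\,v_j\cdot\nabla g\big)P(z_j)+x_j\,g(z_j)\,v_j\cdot\nabla P(z_j)\Big).
\]
Injectivity of $D\calM_m(\theta)$ forces $v_j=0$, and then $\xi_j=0$. Taking $P=1$ in the first identity gives a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

We first record a consequence of (G1) and (G2). If $\theta\in K\cap\calG_\ell$, $\theta'\in\Theta_\ell$ and $|\calM_{m_*}(\theta')-\calM_{m_*}(\theta)|\le c$, then, after relabeling,
\begin{equation}\label{eq:inverse}
|\theta'-\theta|\le C\,|\calM_m(\theta')-\calM_m(\theta)|.
\end{equation}
Otherwise there would be sequences $\theta_i\to\theta_\infty$ in $K$ and $\theta_i'$, with $\calM_{m_*}(\theta_i')\to\calM_{m_*}(\theta_\infty)$, that violate \eqref{eq:inverse} with constants tending to infinity. By (G2), $\theta_i'\to\theta_\infty$ after relabeling. This is impossible, because $\calM_m$ is bi-Lipschitz near $\theta_\infty$ by (G1).

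Let $h=\nu-\mu$, so that $\|\hat h\|_M\le2\epsilon$. The union $X$ of the two supports has at most $2\lambda$ points in each ball of radius $\beta/M$. Apply Lemma \ref{lem:local} to $X$ at $\zeta_a$, and let $B_a$ be the resulting ball of radius $\rho/M$. These balls are disjoint, and $B_a$ contains exactly the $a$-th clump of $\mu$. Take $P(t)=(t/\alpha)^\gamma$ with $|\gamma|\le m_*(\lambda)$. By Parseval's identity,
\begin{equation}\label{eq:moments}
\Big|\int_{B_a}\Big(\frac{M(\omega-\zeta_a)}\alpha\Big)^\gamma dh(\omega)\Big|
=\Big|\int f_P\,dh\Big|\le C\|f_P\|\,\|\hat h\|_M\le C\epsilon\,\alpha^{-|\gamma|}.
\end{equation}

Suppose $\nu$ has at most $\lambda_a$ atoms in $B_a$. Rescale them, and pad with zero amplitudes, to obtain $\theta'\in\Theta_{\lambda_a}$. By \eqref{eq:moments} and the bound on $\epsilon$, inequality \eqref{eq:inverse} applies and gives $|\theta'-\theta_a|\le C\epsilon\alpha^{-m(\lambda_a)}$. This is small, so $\nu$ has exactly $\lambda_a$ atoms in $B_a$.

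Consequently every $B_a$ contains at least $\lambda_a$ atoms of $\nu$. Since $\nu$ has at most $S=\sum_a\lambda_a$ atoms, each $B_a$ contains exactly $\lambda_a$ and there are no others. The estimate just obtained therefore holds for every $a$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

Let $\theta=(z,x)$ be the parameter of a largest clump. By (G1), the fiber of $\calM_{m-1}$ through $\theta$ is locally a manifold of positive dimension. By compactness of $K$, for each $\delta\le c$ it contains a point $\theta'=(z',x')\in\calG_\lambda$ with $|\theta'-\theta|=\delta$.

We have $r\le m-1$. This is clear for $\lambda=1$. For $\lambda\ge2$ we have $m\ge2$ and $2N_m\ge(d+2)\lambda$, so $N_{m-1}=N_m\,m/(m+d)\ge\lambda$. By (G3), the nodes $z_j$ have Lagrange polynomials in $\Pi_{m-1}$. Testing the equality of moments against them gives $|x'-x|\le C|z'-z|$. Hence $|z'-z|\ge c\delta$, and $\err(\Omega,\Omega')\ge c\delta$.

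The moments of order $|\gamma|<m$ agree, and the others differ by at most $C(1+|\gamma|)\delta$. Expanding the exponential about $\zeta_a$ gives, for $k\in I_M$,
\[
|\hat\mu(k)-\hat\mu'(k)|\le C\delta\sum_{|\gamma|\ge m}(1+|\gamma|)\frac{(2\pi\alpha)^{|\gamma|}}{\gamma!}\le C\delta\,\alpha^m .
\]
Take $\delta$ to be a small multiple of $\epsilon\alpha^{-m}$. \qed

\subsection{Proof of Theorem \ref{thm:music}: upper bound}

\emph{Step 1: the subspaces.} In this step the degrees are evaluated at $\lambda$. Write $Y=Y^0+E$ with $Y^0=\Phi\Psi$, where
\[
\Psi=\diag(x)\Phi^T\quad\text{(MUSIC)},\qquad
\Psi=[\diag(x)\Phi^T\ \ \diag(\overline x)\Phi^T]\quad\text{(FB-MUSIC)}.
\]
Passing to the Frobenius norm shows that $\|E\|_2\le C\epsilon$.

Given values on $\Omega$, use (G3) to interpolate them on each clump by a polynomial $p_a(z)$ of degree at most $r$. Apply Lemma \ref{lem:local} with $X=\Omega$ and $P_a(t)=p_a(t/\alpha)$, and add the results. By \eqref{eq:sum}, $\Phi^T$ has a right inverse of norm at most $C\alpha^{-r}$. The same argument with (G4) applies to $\Psi$. Thus
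\[
\sigma_S(\Phi)\ge c\alpha^r,\qquad \|\Psi^\dagger\|_2\le C\alpha^{-s},\qquad \sigma_S(Y^0)\ge c\alpha^{r+s}.
\]

By Weyl's inequality, $\sigma_{S+1}(Y)\le\|E\|_2<\sigma_S(Y)$. So $\hat Q$ is well defined and $\|\hat QY^0\|_2\le2\|E\|_2$. Let $Q$ be the orthogonal projection onto the complement of the range of $\Phi$. Multiplying by $\Psi^\dagger$, and using that $Q$ and $\hat Q$ have equal rank, we obtain
\begin{equation}\label{eq:tau}
\|\hat Q\Phi\|_2\le\tau:=C\epsilon\alpha^{-s},\qquad
\vartheta:=\|\hat Q-Q\|_2\le\frac{\tau}{\sigma_S(\Phi)}\le C\tau\alpha^{-r}.
\end{equation}
By hypothesis, $\vartheta$ and $\tau\alpha^{-r_2}$ are as small as we wish. Since $r_2$ is nondecreasing, the latter remains true with the degree $r_2$ of any smaller clump.

\emph{Step 2: the noiseless landscape.} We have
\[
\calR(\omega):=\|Q\phi(\omega)\|_2=\sup\{|f(\omega)|:f\in\calT_L,\ f|_\Omega=0,\ \|f\|\le1\}.
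\]
Suppose that $\omega$ is farther than $2/M$ from every center. Apply Lemma \ref{lem:local} to $X=\Omega\cup\{\omega\}$ with $\zeta=\omega$ and $P(t)=\prod_j(1-t\cdot t_j/|t_j|^2)$. Here $t_j=M(\omega_j-\omega)$ runs over the sources within distance $\rho/M$ of $\omega$, and $|t_j|\ge1$. This gives $\calR(\omega)\ge c$.

Now fix a clump with center $\zeta$ and nodes $Z=\{z_1,\dots,z_\ell\}$. In Steps 2--4, the degrees $r,r_1,r_2$ and the number $\kappa$ refer to this clump. Write $\omega=\zeta+\alpha z/M$ with $|z|\le2/\alpha$.

By (G3), there is a space between $\Pi_{r-1}$ and $\Pi_r$ on which evaluation at $Z$ is bijective. Let $u_1,\dots,u_\ell$ be its Lagrange basis. Together with $p_1,\dots,p_\kappa$, it forms a basis of $\Pi_r$. These bases, and the charts used below, can be chosen continuously in $\theta$ near each point of $K$. All estimates are therefore uniform. Write $u=(u_j)$ and $p=(p_i)$, and put
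\[
\psi(z)=\phi(\omega)-\sum_{j=1}^\ell u_j(z)\phi(\omega_j),\qquad\text{so that}\qquad \calR(\omega)=\|Q\psi(z)\|_2 .
\]

Expand $\phi(\zeta+t/M)=\sum_\gamma t^\gamma\phi_\gamma$, where $\|\phi_\gamma\|_2\le\pi^{|\gamma|}/\gamma!$. Then
\begin{equation}\label{eq:psi}
\psi(z)=\sum_\gamma\alpha^{|\gamma|}e_\gamma(z)\phi_\gamma,\qquad
e_\gamma(z)=z^\gamma-\sum_ju_j(z)z_j^\gamma .
\end{equation}
Every $e_\gamma$ vanishes on $Z$. It is identically zero if $|\gamma|<r$, and it is a combination of the $p_i$ if $|\gamma|=r$. Hence
\begin{equation}\label{eq:split}
\psi(z)=\alpha^r\sum_{i=1}^\kappa p_i(z)\psi_i+\alpha^{r+1}G(z),\qquad
\|\psi_i\|_2\le C,\qquad \|G(z)\|_2\le C\dist(z,Z)(1+|z|)^r,
\end{equation}
and $G$ is bounded in $C^2$ on $\{|z|\le2\}$.

Suppose $g\in\Pi_n$ vanishes on $Z$ and $\|g\|\le C$. Lemma \ref{lem:local}, applied to $X=\Omega\cup\{\omega\}$ at $\zeta$ with $P(t)=\alpha^ng(t/\alpha)$, gives $\calR(\omega)\ge c\alpha^n|g(z)|$. Use this with $g=p_i$. Use it also with $g(t)=u_j(t)\,(t-z_j)\cdot v$, where $v$ is the unit vector in the direction of $z-z_j$. We get
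\[
\calR(\omega)\ge c\,\alpha^r|p(z)|+c\,\alpha^{r+1}\dist(z,Z)\,|u(z)| .
\]
Moreover, $(1+|z|)^r\le C(|u(z)|+|p(z)|)$ and $\alpha\dist(z,Z)\le3$. Together with \eqref{eq:split}, this proves
\begin{equation}\label{eq:R}
\calR(\omega)\asymp\|\psi(z)\|_2\asymp\alpha^r|p(z)|+\alpha^{r+1}\dist(z,Z)(1+|z|)^r .
\end{equation}

If $\kappa>d$, then (G3) and the compactness of projective space give $|p(z)|\ge c\min\{\dist(z,Z),1\}(1+|z|)^r$. So in all cases
\begin{equation}\label{eq:Rlow}
\calR(\omega)\ge c\,\alpha^{r_2}\min\{\dist(z,Z),1\}(1+|z|)^r .
\end{equation}

\emph{Step 3: no deep minima away from the sources.} Farther than $2/M$ from the centers, $\hat\calR\ge c-\vartheta>\tau$. Near a center we have
\begin{equation}\label{eq:F}
\hat Q\phi(\omega)=\hat Q\psi(z)+\sum_ju_j(z)\hat Q\phi(\omega_j).
\end{equation}
By \eqref{eq:tau} and \eqref{eq:R},
\[
\hat\calR(\omega)\ge\calR(\omega)-\vartheta\|\psi(z)\|_2-\tau|u(z)|\ge\tfrac12\calR(\omega)-C\tau(1+|z|)^r .
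\]
In view of \eqref{eq:Rlow}, the set $\{\hat\calR\le\tau\}$ is contained in the region $\dist(z,Z)\le C\tau\alpha^{-r_2}$.

\emph{Step 4: exactly one deep minimum near each source.} When $0<\kappa<d$, the graph of $\hat\calR$ near $z_j$ is a narrow curved valley, which we straighten. If $\kappa\ge d$, use the coordinates $w=z-z_j$. If $\kappa<d$, use coordinates $w$ consisting of $p_1,\dots,p_\kappa$ followed by $d-\kappa$ affine functions that vanish at $z_j$. By (G3), these can be chosen to form a chart on a neighborhood of fixed size.

Primes now denote derivatives in $w$. If $\kappa<d$, the first term in \eqref{eq:split} is linear in $w$. Therefore $\|\psi''\|\le C\alpha^{r_1}$ in both cases. Letting $w\to0$ in \eqref{eq:R}, and using (G3) when $\kappa\ge d$, we find for $v\in\R^d$ that
\begin{equation}\label{eq:deriv}
\|Q\psi'(0)v\|_2\ge c\,\alpha^{r_1}|v|,\qquad \|\psi'(0)v\|_2\le C\|Q\psi'(0)v\|_2 .
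\end{equation}

Let $F(w)=\hat Q\phi(\omega)$. By \eqref{eq:tau}, \eqref{eq:F} and \eqref{eq:deriv},
\[
\|F(0)\|_2\le\tau,\qquad \|F'(0)v\|_2\ge c\,\alpha^{r_1}|v|,\qquad \|F''\|\le C\alpha^{r_1}.
\]
On a small ball of fixed radius it follows that
\[
\|F'(w)v\|_2\ge c\,\alpha^{r_1}|v|,\qquad \|F(w)\|_2\ge c\,\alpha^{r_1}|w|-\tau .
\]
By Step 3, these balls cover $\{\hat\calR\le\tau\}$. In each ball this set contains $0$ and lies in $|w|\le C\tau\alpha^{-r_1}$. Hence it contains a local minimizer.

Suppose it contained two, $w_1\ne w_2$, and put $v=w_2-w_1$. On the segment between them, $\|F\|_2\le\tau+C\alpha^{r_1}|v|^2\le C\tau$. The second derivative of $\|F\|_2^2$ along this segment is
\[
2\|F'v\|_2^2+2\Re\langle F''(v,v),F\rangle\ge\big(c\,\alpha^{2r_1}-C\tau\alpha^{r_1}\big)|v|^2>0 .
\]
This is impossible between two critical points.

Thus $\hat\calR$ has exactly $S$ local minimizers with value at most $\tau$, one near each source, and they form $\hat\Omega$. Their error is at most $C\tau\alpha^{-r_1}$, which proves the upper bound. \qed

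\subsection{Proof of Theorem \ref{thm:music}: lower bound}

Fix a source $\omega_j$ in a largest clump, and keep the notation of Step 4. Let $\delta=\epsilon\alpha^{-(s+r_1)}$. Then $\tau\asymp\alpha^{r_1}\delta$, and the minimizer $\hat w$ satisfies $|\hat w|\le C\delta$. We write $\langle v,v'\rangle=(v')^*v$.

\emph{Step 5: linearization.} Put $B=Q\psi'(0)$. Since $\|\psi'(0)\|\le C\alpha^r$, equations \eqref{eq:tau} and \eqref{eq:F} give $\|F'(0)-B\|\le C\tau$. Therefore
\[
F(\hat w)=F(0)+B\hat w+O(\alpha^{r_1}\delta^2),\qquad F'(\hat w)=B+O(\alpha^{r_1}\delta).
\]
Let $v_0$ be the last coordinate vector of the chart. Define $\xi\in\R^d$ by $\Re\langle Bv,B\xi\rangle=v\cdot v_0$ for all $v\in\R^d$, and put $q=B\xi$. By \eqref{eq:deriv}, $|\xi|\le C\alpha^{-2r_1}$. Since $\|q\|_2^2=\xi\cdot v_0$, we also have $\|q\|_2\le C\alpha^{-r_1}$. The critical point equation $\Re\langle F(\hat w),F'(\hat w)\xi\rangle=0$, together with $\|F(\hat w)\|_2\le\tau$, now gives
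\[
\hat w\cdot v_0=-\Re\langle F(0),q\rangle+O(\delta^2).
\]

Let $\chi$ be the column of $\Psi^\dagger$ that corresponds to $\omega_j$. Then $\|\chi\|_2\le C\alpha^{-s}$ and $Y^0\chi=\phi(\omega_j)$, so $F(0)=\hat QY\chi-\hat QE\chi$. The vector $\chi$ lies in the range of $(Y^0)^*$. Hence $\chi=(Y-E)^*\chi_0$ with $\|\chi_0\|_2\le\|\chi\|_2/\sigma_S(Y^0)$. Both $\hat QYY^*$ and $\hat QYE^*$ have norm at most $\|E\|_2^2$, so
\[
\|\hat QY\chi\|_2\le C\epsilon^2\alpha^{-r-2s}\le C\alpha^{r_1}\delta^2 .
\]
By \eqref{eq:tau}, the same bound holds for $(\hat Q-Q)E\chi$. As $Qq=q$, we conclude that
\begin{equation}\label{eq:linear}
\hat w\cdot v_0=\Re\langle E\chi,q\rangle+O(\delta^2).
\end{equation}
Neither $q$ nor $\chi$ depends on the noise.

\emph{Step 6: a Hankel perturbation attains the bound.} Put $f(\omega)=q^*\phi(\omega)$. The kernel $\phi(\omega')^*\phi(\omega)$ is real because $I_L$ is symmetric. The kernel $\phi(\omega')^*Q\phi(\omega)$ is then real as well. The function $f$ is a directional derivative of the latter in $\omega'$, so it is real-valued.

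For MUSIC, put $g=f_\chi$. For FB-MUSIC, let $g,\tilde g\in\calT_L$ correspond to the two halves of $\chi$. They form the solution of least norm of the real-valued equations $x_ig(\omega_i)+\overline{x_i}\tilde g(\omega_i)=\delta_{ij}$. This system is invariant under $(g,\tilde g)\mapsto(\overline{\tilde g},\overline g)$, so $\tilde g=\overline g$.

Write $fg=\sum_{k\in I_M}b_ke^{-2\pi ik\cdot\omega}$. By the definition of $\calH$, the quantity $\Re\langle E\chi,q\rangle$ equals $\Re\sum_kb_k\eta_k$ for MUSIC and twice this for FB-MUSIC. Hence
\begin{equation}\label{eq:product}
\sup_{\|\eta\|_M\le\epsilon}\Re\langle E\chi,q\rangle\ge\epsilon\,|I_M|^{1/2}\|fg\|_{L^2(\T^d)}.
\end{equation}

Consider the entire functions
\[
f_0(t)=\alpha^{r_1}f(\zeta+t/M),\qquad g_0(t)=\alpha^sg(\zeta+t/M).
\]
Both are bounded by $C\exp(\pi\sum_l|\operatorname{Im}t_l|)$. Let $|\cdot|_*$ be the supremum norm on the polydisc of radius $2$ in $\C^d$. It bounds the Taylor coefficient of index $\gamma$ with a factor $2^{-|\gamma|}$. We claim that $|f_0|_*\ge c$ and $|g_0|_*\ge c$.

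For $f_0$, the definition of $q$ and \eqref{eq:psi} give
\[
1=\Re\langle\psi'(0)v_0,q\rangle=\Re\sum_\gamma\alpha^{|\gamma|}\,\big(e_\gamma'(0)v_0\big)\,q^*\phi_\gamma .
\]
The terms with $|\gamma|<r_1$ vanish. Indeed, $e_\gamma=0$ for $|\gamma|<r$, and when $\kappa<d$ the $p_i$ do not depend on the last coordinate. Also $|e_\gamma'(0)v_0|\le C(1+|\gamma|)$, and $\alpha^{r_1}q^*\phi_\gamma$ is a Taylor coefficient of $f_0$. Thus $1\le C|f_0|_*$.

For $g_0$, property (G4) provides $a\in\C^\lambda$ with $a_j=1$ and $|a|\le C$, such that $\sum_ia_i(\cdot)_i$ annihilates the range of $T_{s-1}$. Apply this functional to the entries of $\Psi\chi$ that belong to the clump. The result is $1$. The Taylor terms of $g$ and $\tilde g$ of degree less than $s$ contribute nothing, and the remaining terms contribute at most $C|g_0|_*$. This proves the claim.

The entire functions that obey the growth bound above and have $|\cdot|_*\ge c$ form a compact family, by Montel's theorem. A product of two of them does not vanish identically on the real unit ball. It follows that $\int_{|t|\le1}|f_0g_0|^2\,dt\ge c$, with $t$ real, and so
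\[
|I_M|^{1/2}\|fg\|_{L^2(\T^d)}\ge c\,\alpha^{-(s+r_1)}.
\]
By \eqref{eq:linear} and \eqref{eq:product}, some admissible noise gives $|\hat w|\ge c\delta-C\delta^2\ge c\delta/2$. The other points of $\hat\Omega$ lie near the other sources, so $\err(\Omega,\hat\Omega)\ge c\delta$. \qed

\subsection{Proof of Theorem \ref{thm:1d}}

For $d=1$ we have $r=\lambda-1$, $\kappa=0$ and $r_1=r_2=\lambda$. For FB-MUSIC, $s=\lceil\lambda/2\rceil-1$. Thus $s+r_1=s+r_2=m(\lambda)$, and part 1 follows from Theorems \ref{thm:lower} and \ref{thm:music}.

For part 2, note that Steps 1--4 use only (G3) and the surjectivity of $T_s$. When $d=1$, property (G3) holds for any distinct nodes. Those steps therefore apply with $s=n$ and give the upper bound.

Since $T_{n-1}$ is not onto, some $b\ne0$ satisfies
\[
\sum_jb_jx_jP(z_j)=\sum_jb_j\overline{x_j}P(z_j)=0\qquad\text{for all }P\in\Pi_{n-1}.
\]
These equations are invariant under conjugation of $b$, so we may take $b$ real. Let $g(t)=\prod_j(t-z_j)$ and $v_j=b_j/g'(z_j)$. The functional $P\mapsto\sum_jx_jv_jP'(z_j)$ vanishes on $g\,\Pi_{n-1}$. Choose $\xi_j\in\C$ so that adding $\sum_j\xi_jP(z_j)$ makes it vanish on $\Pi_{\lambda-1}$. It then vanishes on $\Pi_{\lambda-1}+g\,\Pi_{n-1}=\Pi_{e-1}$.

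So $(v,\xi)$ lies in the kernel of $D\calM_{e-1}(\theta)$, and $v\ne0$. Put $\theta'=\theta+\delta(v,\xi)$. The moments of order less than $e$ change by $O(\delta^2)$. As in the proof of Theorem \ref{thm:lower},
\[
\|\hat\mu-\hat\mu'\|_M\le C(\delta^2+\delta\alpha^e),\qquad \err(\Omega,\Omega')\ge c\delta .
\]
If $\epsilon\le c\,\alpha^{2e}$, we may take $\delta$ to be a small multiple of $\epsilon\alpha^{-e}$. \qed

\end{document}
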